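\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\Chat{\hat C_N}
\def\Shat{\hat S_N}
\def\En{\mathcal E_n}
\def\Dn{\mathcal D_n}
\def\In{\mathcal I_n}
\def\V{\mathcal V}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\ind{\mathbf 1}

\title{Robust M-Estimators of Covariance with Unbounded and Data-Dependent Outliers: Exact Range of the Large Dimensional Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maronna's M-estimator of scatter is studied when the dimension $N$ and the sample size $n$ are both large and part of the samples are outliers. Morales-Jimenez, Couillet and McKay approximated it by a sample covariance matrix with explicit weights, for bounded outliers independent of the legitimate data and for a restricted range of weight functions. We determine how far this approximation extends. It holds weight by weight, hence in relative spectral norm, for every outlier configuration compatible with the existence of the estimator. We only require a weak fourth moment and one of the inequalities $c<1-\eps$ or $c\phi_\infty<1$, where $c$ is the limit of $N/n$, $\eps$ the outlier proportion, and $\phi_\infty$ the supremum of the score function. When both inequalities fail, there are outliers for which no deterministic weights work. The outliers may also be chosen after inspection of the legitimate data, provided that their mutual information $\In$ with these data is $o(n)$. For sub-Gaussian data and smooth decreasing weight functions, the worst-case error is of exact order $\sqrt{(\In+\log n)/n}$.
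\end{abstract}

\section{Introduction}

Robust M-estimators of scatter, which go back to Huber \cite{Huber} and Maronna \cite{Maronna}, are sample covariance matrices whose weights depend on the estimator itself. This implicit definition makes them hard to analyze at fixed $N,n$. When $N$ and $n$ grow together, however, the weights often become deterministic, and random matrix methods apply. This was shown in \cite{CPS14} for samples with independent entries and in \cite{CPS15} for elliptical samples.

Morales-Jimenez, Couillet and McKay \cite{MCM} extended the analysis to data containing deterministic outliers. They proved that Maronna's estimator is close in spectral norm to a matrix with one common weight for the legitimate samples and an individual weight for each outlier. Their theorem requires the whitened outliers to have a sample covariance matrix of bounded norm, which excludes gross errors and large clusters. It also requires moments of order $8+\eta$, a bounded population covariance, and the inequalities $(1-\eps)^{-1}<\phi_\infty<c^{-1}$. It comes with no rate.

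Later works addressed some of these points in other models. Auguin \emph{et al.} \cite{Auguin} noted that the above inequalities are easily violated, and allowed $1<\phi_\infty<c^{-1}$ for random outliers whose covariance is bounded relative to that of the legitimate data. Louart and Couillet \cite{LC} treated regularized estimators under concentration of measure. Romanov, Kur and Nadler \cite{RKN}, following \cite{ZCS}, obtained sub-Gaussian deviation bounds for the weights in the absence of outliers. In all these works the samples are mutually independent.

In the present article we remove every restriction on the size and geometry of the outliers, except for a condition without which the estimator cannot exist. We find the exact range of $(c,\eps,\phi_\infty)$ on which the approximation holds for all outliers. We then let the outliers depend on the legitimate data, and show that the approximation survives $o(n)$ nats of dependence and no more. We also obtain its optimal rate.

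The proof in \cite{MCM} relies on a strict contraction property, which is lost for unbounded outliers. We instead rescale the samples so that their leverages exactly equal their predicted values. A maximum principle shows that the rescaling is small, and the estimator is then trapped between two multiples of the rescaled matrix, whatever the weight function. Several ingredients come from earlier work. Rescaling to prescribed leverages goes back to Barthe \cite{Barthe}. Log-determinant potentials and expansion conditions were used for Tyler's estimator in \cite{ZCS,FM,LR}, and our overlap condition is Dobrushin's \cite{Dob}. Our resolvent estimate has an error term of the type found in \cite{KY}, and uses the martingale interpolation of Cheng and Montanari \cite{CM}. Mutual information is used as in \cite{RZ}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the main results. Section~\ref{sec:dep} gives the optimal rate for data-dependent outliers, and Section~\ref{sec:fail} describes where the approximation fails. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

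\medskip
\textit{Notations:} We write $(\cdot)^\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_l$ for the canonical vectors. A scalar added to a matrix stands for that multiple of the identity $I$. For positive definite matrices or nonnegative scalars, $Z\in e^{\pm r}Z'$ means $e^{-r}Z'\preceq Z\preceq e^rZ'$. The constants $C_0,c_0>0$ may change from line to line. A variable $x$ is $K$-sub-Gaussian if $\EE e^{|x|^2/K^2}\le2$.

\section{System Model and Motivation}\label{sec:model}

We observe $y_1,\dots,y_n\in\mathbb C^N$ and set $c_n=N/n$. The first $m=(1-\eps_n)n\ge1$ samples are legitimate: $y_i=C_N^{1/2}x_i$, where $C_N\succ0$ is an arbitrary deterministic matrix and $X=[x_1,\dots,x_m]$ has independent real or complex entries $x_{li}$ of zero mean and unit variance. The other samples $y_j=a_j$, $m<j\le n$, are outliers.

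Let $u:[0,\infty)\to(0,\infty)$ be continuous and non-increasing, with $\phi(x)=xu(x)$ strictly increasing to $\phi_\infty\in(1,\infty]$. In particular,
\begin{equation}\label{eq:u}
u(x)/\lambda<u(\lambda x)\le u(x)\qquad(x\ge0,\ \lambda>1).
\end{equation}
This class contains the Student function $(1+t)/(t+x)$ and the Huber function $\min\{1,(1+t)/(t+x)\}$, $t>0$. Maronna's estimator $\Chat$ is the solution $Z\succ0$ of
\begin{equation}\label{eq:T}
Z=T(Z)\triangleq\frac1n\sum_{i=1}^nu(q_i(Z))\,y_iy_i^\dagger,\qquad q_i(Z)\triangleq\frac1Ny_i^\dagger Z^{-1}y_i .
\end{equation}
There is at most one such solution (Lemma~\ref{lem:mono}). Its weights are denoted $\hat w_i=u(q_i(\Chat))$.

Our only condition on the geometry of the outliers is that of Kent and Tyler \cite{KT}, with the legitimate samples left out of the count. For random outliers it is required almost surely.

\begin{assumption}[Existence]\label{as:ex}
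For every linear subspace $\V\ne\mathbb C^N$, including $\{0\}$,
\[
c_n\phi_\infty\big(n-\#\{j:a_j\in\V\}\big)>N-\dim\V .
\]
\end{assumption}

If this fails, then $\Chat$ exists for no value of $X$ (Lemma~\ref{lem:sys}). If $(1-\eps_n)\phi_\infty>1$, it holds for all outliers.

\begin{assumption}[Growth rate]\label{as:gr}
As $n\to\infty$, $c_n\to c>0$ and $\eps_n\to\eps\in[0,1)$, with $c\min\{\phi_\infty,(1-\eps)^{-1}\}<1$.
\end{assumption}

\begin{assumption}[Tails]\label{as:tail}
There is a variable $\xi\ge0$ with $t^4\PP(\xi>t)\to0$ as $t\to\infty$, such that $\PP(|x_{li}|>t)\le\PP(\xi>t)$ for all $l,i,n,t$.
\end{assumption}

\begin{assumption}[Information]\label{as:inf}
The mutual information $\In$ between $X$ and $(a_{m+1},\dots,a_n)$ is $o(n)$.
\end{assumption}

Deterministic or independent outliers have $\In=0$. An adversary who sees $X$ and then picks one of $e^{o(n)}$ configurations, fixed in advance, also satisfies Assumption~\ref{as:inf}.

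\section{Main Result}\label{sec:main}

The function $g(x)=x/(1-c_n\phi(x))$ is an increasing bijection from $\{x\ge0:c_n\phi(x)<1\}$ onto $[0,\infty)$. Let
\[
v=u\circ g^{-1},\qquad\sigma(x)=\frac{(1-\eps_n)v(x)}{1+c_nxv(x)} .
\]
As in \cite{MCM}, consider the following system in $\gamma>0$ and $\alpha_j\ge0$, $m<j\le n$:
\begin{equation}\label{eq:sys}
\begin{aligned}
\gamma&=\frac1N\tr C_N\Big(\sigma(\gamma)C_N+\frac1n\sum_{l>m}v(\alpha_l)a_la_l^\dagger\Big)^{-1},\\
\alpha_j&=\frac1Na_j^\dagger\Big(\sigma(\gamma)C_N+\frac1n\sum_{l>m,\,l\ne j}v(\alpha_l)a_la_l^\dagger\Big)^{-1}a_j .
\end{aligned}
\end{equation}
Set $w_i=v(\gamma)$ for $i\le m$ and $w_j=v(\alpha_j)$ for $j>m$. These weights depend on the outliers but not otherwise on $X$. Define
\[
\Shat=\frac1n\sum_{i=1}^nw_iy_iy_i^\dagger,\qquad
\En=\max_{i\le n}\Big|\log\frac{\hat w_i}{w_i}\Big|,\qquad
\Dn=\big\|\log\big(\Shat^{-1/2}\Chat\Shat^{-1/2}\big)\big\|,
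\]
with $\En=\Dn=\infty$ when $\Chat$ does not exist. Clearly $\Dn\le\En$. We prove upper bounds for $\En$ and lower bounds for $\Dn$.

\begin{theorem}[Asymptotic Behavior]\label{th:main}
Let Assumptions~\ref{as:ex}--\ref{as:inf} hold. Then \eqref{eq:sys} has a unique solution for all large $n$, the estimator $\Chat$ exists with probability tending to one, and
\[
\En\to0\quad\text{in probability}.
\]
If the outliers are independent of $X$, the convergence is almost sure in either of two cases: $\EE\xi^6<\infty$; or $\EE\xi^4<\infty$ and the matrices $X$ are the upper-left corners of one infinite array.
\end{theorem}

Since $\Chat\in e^{\pm\En}\Shat$, the min-max principle gives the following.

\begin{corollary}[Norm and Eigenvalues]\label{cor}
In the setting of Theorem~\ref{th:main}, with the same modes of convergence and with $\lambda_l$ the ordered eigenvalues,
\[
\frac{\|\Chat-\Shat\|}{\|\Shat\|}\to0,\qquad\max_{l\le N}\Big|\frac{\lambda_l(\Chat)}{\lambda_l(\Shat)}-1\Big|\to0 .
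\]
\end{corollary}

\begin{remark}[Relation to previous results]
Under the hypotheses of \cite[Thm.~1]{MCM}, our four assumptions hold with $\EE\xi^6<\infty$, and $\|\Shat\|$ is almost surely bounded. Corollary~\ref{cor} thus contains that theorem. The system is written there with $c,\eps$ in place of $c_n,\eps_n$, which under those hypotheses changes the weights by a factor $1+o(1)$. Indeed, its solution is then bounded, and the two versions of $(v,\sigma)$ agree locally uniformly in the limit. Both functions satisfy \eqref{eq:u}. Hence, for fixed $\lambda>1$ and large $n$, multiplying that solution by $\lambda$ or $1/\lambda$ gives a supersolution or a subsolution of \eqref{eq:sys}.
\end{remark}

\begin{remark}[Unbounded outliers]
Take a fixed number $k$ of copies of an outlier $a$ with $\frac1Na^\dagger C_N^{-1}a\to\infty$. Their relative strength is $\lambda=\frac knv(\alpha)a^\dagger C_N^{-1}a/\sigma(\gamma)$. The system gives
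\[
kc_n\phi(q)=\frac\lambda{1+\lambda},\qquad q=g^{-1}(\alpha)=\frac{a^\dagger C_N^{-1}a}{N\sigma(\gamma)(1+\lambda)} .
\]
Thus $\lambda\to kc\phi_\infty/(1-kc\phi_\infty)$ if $kc\phi_\infty<1$, and $\lambda\to\infty$ otherwise. Theorem~\ref{th:main} applies on both sides of this breakdown.
\end{remark}

For light tails we have a bound at finite $N,n$. It involves $p\triangleq c_n\phi(g^{-1}(\gamma))$, the predicted leverage of a legitimate sample. We shall see that $p\le c_n\min\{\phi_\infty,(1-\eps_n)^{-1}\}$ for all outliers.

\begin{theorem}[Finite Dimensional Behavior]\label{th:fin}
Let the entries of $X$ be $K$-sub-Gaussian and the outliers deterministic. Suppose that \eqref{eq:sys} has a solution with $p\le1-\kappa$, where $\kappa>0$. This is the case if Assumption~\ref{as:ex} holds and $c_n\min\{\phi_\infty,(1-\eps_n)^{-1}\}\le1-\kappa$. Let $0<\delta\le1$.
\begin{enumerate}
\item With constants depending only on $K$ and $\kappa$,
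\[
\PP(\En>\delta)\le C_0n^3\exp(-c_0\delta^2mp).
\]
\item If $u$ is Lipschitz near zero then, with constants depending only on $K$, $\kappa$ and $u$,
\[
\PP(\En>\delta)\le C_0n^3\exp\big(-c_0\delta^2(1-\eps_n)N\big).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{th:fin} needs no proportional growth, so it also covers $N/n\to0$ and $\eps_n\to1$. Its constants do not deteriorate as the outliers approach the boundary of Assumption~\ref{as:ex}.

\section{Data-Dependent Outliers Scenario}\label{sec:dep}

Theorem~\ref{th:main} tolerates $o(n)$ nats of dependence. The next result gives the exact price of this dependence.

\begin{theorem}[Optimal Rate]\label{th:rate}
\mbox{}
\begin{enumerate}
\item Let Assumptions~\ref{as:ex}--\ref{as:gr} hold, let the entries of $X$ be $K$-sub-Gaussian, and let $u$ be Lipschitz near zero. Then, for all large $n$,
\[
\EE\min\{\En,1\}^2\le C_0\frac{\In+\log n}n,
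\]
where $C_0$ depends only on $K,c,\eps,u$.
\item Let $c_n\to c\in(0,1)$, let $X$ be real Gaussian, and let $u$ be continuously differentiable with $u'<0$. For any $\iota_n\in[0,n]$ there is a contamination by at most one outlier, with $\In\le\iota_n$, such that
\[
\PP\Big(\Dn\ge c_0\sqrt{(\iota_n+\log n)/n}\Big)\to1,
\]
where $c_0$ depends only on $c,u$.
\end{enumerate}
\end{theorem}

So $O(\log n)$ nats cost nothing in order of magnitude, while $\eta n$ nats spent on a single outlier defeat the approximation, for any $\eta>0$. In particular, Assumption~\ref{as:inf} cannot be weakened.

\section{Scenarios Where the Approximation Fails}\label{sec:fail}

One might hope that deterministic weights describe $\Chat$ whenever it exists. This is false as soon as the inequality in Assumption~\ref{as:gr} fails, even for bounded outliers and Gaussian data. For completeness we also check that Assumption~\ref{as:tail} is needed.

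\begin{theorem}[Converse]\label{th:conv}
Let $u$ be strictly decreasing, $0<c<1$ and $C_N=I$.
\begin{enumerate}
\item Let $\eps<1$ satisfy $c\min\{\phi_\infty,(1-\eps)^{-1}\}\ge1$. There are dimensions with $c_n\to c$ and $\eps_n\to\eps$, deterministic outliers with $\|\frac1n\sum_ja_ja_j^\dagger\|$ bounded, and $\delta>0$, with the following property. For real Gaussian $X$, the estimator $\Chat$ exists almost surely, and for every choice of deterministic weights $\lambda_{i,n}$,
\[
\liminf_n\PP\Big(\Big\|\Chat-\frac1n\sum_{i=1}^n\lambda_{i,n}y_iy_i^\dagger\Big\|>\delta\Big)>0 .
\]
\item If $c_n\to c$, there are no outliers, the entries of $X$ have a fixed common law, and $\Dn\to0$ in probability, then $t^4\PP(|x_{11}|>t)\to0$.
\end{enumerate}
\end{theorem}

In the first example, almost all nonzero samples have leverage close to one. The weights of three outliers are then decided by a single random direction, which does not average out.

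\section{Discussion and Concluding Remarks}\label{sec:concl}

The weights found in \cite{MCM} describe Maronna's estimator for outliers of any size and geometry, including those that make it explode in some directions. What matters is the leverage left to the legitimate samples, which must stay away from one, and the amount of information that the outliers carry about them. None of the four assumptions of Theorem~\ref{th:main} can be dropped.

The converse results are worst-case statements. A particular configuration outside the range of Assumption~\ref{as:gr} may still be well approximated, and Theorem~\ref{th:fin} says that it is when $p$ stays below one and $mp\gg\log n$. We have not determined how the constants of Theorem~\ref{th:fin} behave as $p\to1$. Nor do we describe the estimator for adversaries who use of order $n$ nats; by Theorem~\ref{th:rate}, different weights are needed there.

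\appendices

\section{Proof of Theorems~\ref{th:main} and~\ref{th:fin}}\label{app:main}

Replacing each $y_i$ by $C_N^{-1/2}y_i$ changes neither the weights nor $\Dn$. We therefore take $C_N=I$ in all appendices.

\subsection{Existence and uniqueness}

The first lemma is a matrix version of a standard argument \cite{Yates}.

\begin{lemma}\label{lem:mono}
Let $\Phi(Z)=\sum_if_i(\tr P_iZ^{-1})P_i$ be a finite sum, where $P_i\succeq0$ and the $f_i$ are positive continuous functions satisfying \eqref{eq:u}. Then $\Phi$ is monotone on positive definite matrices and has at most one fixed point there. If $0\prec Z_-\preceq Z_+$, $\Phi(Z_-)\succeq Z_-$ and $\Phi(Z_+)\preceq Z_+$, then it has a fixed point between $Z_-$ and $Z_+$.
\end{lemma}

\begin{proof}
Monotonicity is clear. The iterates of $Z_+$ decrease and stay above $Z_-$, so they converge to a fixed point. Given two distinct fixed points, label them so that the least $\lambda$ with $Z\preceq\lambda Z'$ exceeds one. By \eqref{eq:u}, $f_i(\tr P_iZ^{-1})<\lambda f_i(\tr P_iZ'^{-1})$ for each $i$. Hence $Z\preceq\lambda'Z'$ for some $\lambda'<\lambda$, a contradiction.
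\end{proof}

\begin{lemma}\label{lem:sys}
System \eqref{eq:sys} has at most one solution. It has one if Assumption~\ref{as:ex} holds and $c_n\min\{\phi_\infty,n/m\}<1$. If $\Chat$ exists for some $X$, then Assumption~\ref{as:ex} holds.
\end{lemma}

\begin{proof}
For $x=g(q)$ we have
\begin{equation}\label{eq:sigma}
\sigma(x)=\tfrac mnu(q)(1-c_n\phi(q)),\qquad x\sigma(x)=\tfrac mn\phi(q),
\end{equation}
so $\sigma$ satisfies \eqref{eq:u}. Define
\[
\bar T(M)=\sigma\big(\tfrac1N\tr M^{-1}\big)I+\frac1n\sum_{j>m}u(q_j(M))a_ja_j^\dagger .
\]
By the Sherman--Morrison formula, the solutions of \eqref{eq:sys} correspond to the fixed points $M\succ0$ of $\bar T$, through $\gamma=\frac1N\tr M^{-1}$ and $\alpha_j=g(q_j(M))$. Here $c_n\phi(q_j(M))<1$ because $M$ remains positive definite when its $j$th term is removed. Uniqueness follows from Lemma~\ref{lem:mono}.

Let $M_0=\sigma(0)I+\frac1n\sum_ju(0)a_ja_j^\dagger$ and $M_{r+1}=\bar T(M_r)$. This sequence decreases to some $M_\infty\succeq0$, which is a fixed point if it is invertible. Suppose instead that its range $\V$ is a proper subspace. Then $\gamma_r=\frac1N\tr M_r^{-1}\to\infty$, and $q_j(M_r)\to\infty$ for $a_j\notin\V$. Let $P_r$ be the sum of the terms of $\bar T(M_r)$ with $a_j\in\V$. Testing on $\ker M_\infty$ shows that all other terms tend to zero, so $P_r\to M_\infty$. For each $\eta>0$ we eventually have $M_r\preceq M_\infty+\eta$, whence $\liminf_r\tr M_r^{-1}P_r\ge\dim\V$. Moreover,
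\[
N\ge\tr M_r^{-1}M_{r+1}=mc_n\phi(g^{-1}(\gamma_r))+\sum_{a_j\notin\V}c_n\phi(q_j(M_r))+\tr M_r^{-1}P_r .
\]
If $c_n\phi_\infty\le1$, the limit contradicts Assumption~\ref{as:ex}. Otherwise $m>N$ and the first term tends to $m$, which is again a contradiction.

Finally, let $\Chat$ exist and let $\Pi$ project onto the orthogonal complement of $\Chat^{-1/2}\V$. Then
\[
N-\dim\V=\frac1n\sum_i\hat w_i\|\Pi\Chat^{-1/2}y_i\|^2\le\sum_{y_i\notin\V}c_n\phi(q_i(\Chat))<c_n\phi_\infty\#\{i:y_i\notin\V\},
\]
which implies Assumption~\ref{as:ex}.
\end{proof}

Fix a solution of \eqref{eq:sys}. Put $\bar q_i=\bar q=g^{-1}(\gamma)$ for $i\le m$ and $\bar q_j=g^{-1}(\alpha_j)$ for $j>m$. Then $w_i=u(\bar q_i)$, and we set $p_i=c_nw_i\bar q_i$, so that $p_i=p$ for $i\le m$. Define
\[
b_j=\sqrt{w_j/w_1}\,a_j,\qquad A=\sum_{j>m}b_jb_j^\dagger,\qquad s=m(1-p),\qquad Q=(A+s)^{-1},\qquad\tau=\tr Q .
\]
By \eqref{eq:sigma}, the fixed point of $\bar T$ is $\frac{w_1}n(A+s)$. Therefore
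\begin{equation}\label{eq:norm}
\tau=\frac p{1-p},\qquad s(1+\tau)=m,\qquad p_j=b_j^\dagger Qb_j\ \ (j>m),\qquad\sum_{i=1}^np_i=\tr(A+s)Q=N .
\end{equation}
In particular $N<n$ and $p\le c_n\min\{\phi_\infty,n/m\}$.

\subsection{Comparison of $\Chat$ and $\Shat$}

This subsection is deterministic. Let $W=XX^\dagger$ and $Y=[X,b_{m+1},\dots,b_n]$, so that $\Shat=\frac{w_1}n(A+W)$. Suppose that $Y$ has rank $N$. Let $H=Y^\dagger(YY^\dagger)^{-1}Y$, and for $i\le m$ let $h_i=He_i/\|He_i\|$. The leverages are $H_{ii}=c_nw_iq_i(\Shat)$. For parameters $\theta,\rho,d>0$, consider the conditions
\begin{align}
&|H_{ii}-p|\le\theta d/m&&(i\le m),\tag{R1}\label{R1}\\
&b_j^\dagger(A+e^\theta W)^{-1}b_j\le p_j\le b_j^\dagger(A+e^{-\theta}W)^{-1}b_j&&(j>m),\tag{R2}\label{R2}\\
&\textstyle\sum_{l=1}^n|h_i(l)|\,|h_{i'}(l)|\ge\rho&&(i,i'\le m,\ i\ne i').\tag{R3}\label{R3}
\end{align}
For $t\in\mathbb R^n$, let $H(t)$ and $h_i(t)$ be defined in the same way from $YD^{1/2}$, where $D=\diag(e^{t_l})$.

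\begin{lemma}[Exact balancing]\label{lem:bal}
Suppose that \eqref{R1}--\eqref{R3} hold with $d=mp$, and that $\theta$ is small enough in terms of $\rho\le1$. Then there is $t$ with $\|t\|_\infty\le25\theta/\rho^2$ and $H_{ii}(t)=p_i$ for all $i\le n$.
\end{lemma}

\begin{proof}
Let $\Delta=24\theta/\rho^2$. Let $t$ minimize $\log\det(YDY^\dagger)-\sum_ip_it_i$ over the box
\[
|t_i|\le\Delta\quad(i\le m),\qquad|t_j|\le\Delta+\theta\quad(j>m).
\]
The partial derivatives are $H_{ii}(t)-p_i$. So $H_{ii}(t)<p_i$ forces $t_i$ to its upper limit, and $H_{ii}(t)>p_i$ forces it to its lower limit.

Let $j>m$. We have $YDY^\dagger\preceq e^{\Delta+\theta}(A+e^{-\theta}W)$. If $t_j=\Delta+\theta$, then \eqref{R2} gives $H_{jj}(t)\ge p_j$. Likewise, $t_j=-\Delta-\theta$ gives $H_{jj}(t)\le p_j$. Hence $H_{jj}(t)=p_j$ for every outlier.

Since $\tr H(t)=N=\sum_ip_i$, the legitimate leverages have average $p$. If they are not all equal, there are $i,i'\le m$ with $H_{ii}(t)<p<H_{i'i'}(t)$, and then $t_i=\Delta$, $t_{i'}=-\Delta$. For $0\le r\le1$, differentiation gives
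\begin{equation}\label{eq:der}
\frac{d}{dr}\log\frac{H_{ii}(rt)}{H_{i'i'}(rt)}=2\Delta-\sum_lt_l\big(|h_i(rt)(l)|^2-|h_{i'}(rt)(l)|^2\big).
\end{equation}
Put $V=(YY^\dagger)^{-1/2}Y$, so that $VV^\dagger=I$. The vector $h_i(t)$ is a positive multiple of $D^{1/2}V^\dagger(VDV^\dagger)^{-1}Ve_i$, and the matrix $D^{1/2}V^\dagger(VDV^\dagger)^{-1}$ is within $O(\|t\|_\infty)$ of the isometry $V^\dagger$. Hence $\|h_i(rt)-h_i\|=O(\|t\|_\infty)$, with an absolute constant, and \eqref{R3} holds at $rt$ with $\rho/2$ in place of $\rho$. By the Cauchy--Schwarz inequality,
\[
\sum_l\big||h_i(rt)(l)|^2-|h_{i'}(rt)(l)|^2\big|\le2\sqrt{1-\rho^2/4}\le2-\rho^2/4 .
\]
Thus \eqref{eq:der} is at least $2\Delta-(\Delta+\theta)(2-\rho^2/4)\ge4\theta$. By \eqref{R1}, the logarithm in \eqref{eq:der} is at least $-4\theta$ at $r=0$. It is therefore nonnegative at $r=1$, a contradiction.
\end{proof}

Balancing suffices unless $\bar q$ is very small. In that case we use the continuity of $u$ at zero instead.

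\begin{lemma}\label{lem:cmp}
\mbox{}
\begin{enumerate}
\item Under the hypotheses of Lemma~\ref{lem:bal}, $\En\le50\theta/\rho^2$.
\item Suppose that \eqref{R1} and \eqref{R2} hold with $d=mc_n$. Let $\Delta>0$, with $\Delta+\theta\le1$, be such that
\begin{equation}\label{eq:mod}
u(x)\in e^{\pm\Delta}u(\bar q)\quad\text{whenever }x\ge0,\ |x-\bar q|\le2(\Delta+\theta)\bar q+3\theta/u(\bar q).
\end{equation}
Then $\En\le\Delta+\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Take $t$ from Lemma~\ref{lem:bal}. Let $r=\|t\|_\infty$ and $Z=\frac1n\sum_ie^{t_i}w_iy_iy_i^\dagger$. The equation $H_{ii}(t)=p_i$ reads $q_i(Z)=e^{-t_i}\bar q_i$. By \eqref{eq:u},
\[
u(q_i(e^rZ))\le e^{r+t_i}w_i,\qquad u(q_i(e^{-r}Z))\ge e^{-r+t_i}w_i .
\]
So $T(e^rZ)\preceq e^rZ$ and $T(e^{-r}Z)\succeq e^{-r}Z$. By Lemma~\ref{lem:mono}, $\Chat$ exists and lies in $e^{\pm r}Z$. Then $q_i(\Chat)\in e^{\pm2r}\bar q_i$, and $\En\le2r$.

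2) Let $Z_\pm=\frac{w_1}ne^{\pm\Delta}(W+e^{\pm\theta}A)$. For $i\le m$, \eqref{R1} gives $|q_i(\Shat)-\bar q|\le\theta/u(\bar q)$. As $Z_\pm\in e^{\pm(\Delta+\theta)}\Shat$, \eqref{eq:mod} yields $u(q_i(Z_\pm))\in e^{\pm\Delta}w_i$. For $j>m$, \eqref{R2} gives $q_j(Z_+)\ge e^{-\Delta-\theta}\bar q_j$ and $q_j(Z_-)\le e^{\Delta+\theta}\bar q_j$. Hence
\[
u(q_j(Z_+))\le e^{\Delta+\theta}w_j,\qquad u(q_j(Z_-))\ge e^{-\Delta-\theta}w_j .
\]
Thus $T(Z_+)\preceq Z_+$ and $T(Z_-)\succeq Z_-$. So $\Chat$ lies between $Z_-$ and $Z_+$, and its weights lie between the corresponding weights.
\end{proof}

\subsection{Conclusion}

Lemma~\ref{lem:reg} of Appendix~\ref{app:rmt} shows that \eqref{R1}--\eqref{R3} hold with high probability.

\begin{proof}[Proof of Theorem~\ref{th:fin}]
It suffices to consider small $\delta$. Part 1 follows from Lemma~\ref{lem:reg}, with $d=mp$ and $E=0$, and Lemma~\ref{lem:cmp}-1.

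For part 2, $\log u$ is Lipschitz near zero, and hence on $[0,\infty)$ by \eqref{eq:u}. Let $L_u>0$ be a Lipschitz constant, and fix $0<q_0\le1/(8L_u)$ with $\phi(q_0)\le1$. Recall that $mp=mc_n\phi(\bar q)$ and $mc_n=(1-\eps_n)N$. If $\bar q\ge q_0$, part 1 suffices. If $\bar q<q_0$, then $mp\le mc_n\le m$, so Lemma~\ref{lem:reg} applies with $d=mc_n$. Condition \eqref{eq:mod} holds with $\Delta=\theta\max\{1,6L_u/u(q_0)\}$, and Lemma~\ref{lem:cmp}-2 concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For large $n$, Lemma~\ref{lem:sys} gives a unique solution, and $p\le1-\kappa$ for a fixed $\kappa>0$. Fix $\Delta\in(0,1/2)$. Choose $q_0>0$ with $\phi(q_0)\le1$, and $\theta_0\in(0,\Delta]$, so small that
\[
u(0)\le e^\Delta u\big(3q_0+3\theta_0/u(q_0)\big).
\]
Then \eqref{eq:mod} holds whenever $\bar q<q_0$ and $\theta\le\theta_0$. Take $d=mc_n$ if $\bar q<q_0$ and $d=mp$ otherwise. In both cases $d\ge\phi(q_0)mc_n$, which is of order $n$.

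Let $\nu$ be as in Lemma~\ref{lem:trunc}. By Lemmas~\ref{lem:reg} and~\ref{lem:cmp}, there is $\eta>0$, \emph{not depending on $K$}, with the following property. Let the outliers be fixed, and let $X'$ satisfy the hypotheses of Appendix~\ref{app:rmt} with constants $\nu,K$. Then, outside an event of probability at most $C_0n^3e^{-c_Kn}$, every matrix $X$ with $\|X-X'\|\le\eta\sqrt n$ has $\En\le2\Delta$. Here $c_K>0$ does not depend on $n$ or on the outliers.

Take $X'$ and $K$ from Lemma~\ref{lem:trunc} for this $\eta$, and let
\[
\mathcal B=\{\En>2\Delta,\ \|X-X'\|\le\eta\sqrt n\}.
\]
Let $\PP_0$ be the product of the law of $X$ and the law of the outliers. Conditioning on the outliers gives $\PP_0(\mathcal B)\le C_0n^3e^{-c_Kn}$. Since $\In$ is the relative entropy of $\PP$ with respect to $\PP_0$, the data processing inequality yields
\[
\PP(\mathcal B)\le\frac{\In+\log2}{\log(1/\PP_0(\mathcal B))}\to0 .
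\]
Assumption~\ref{as:tail} and a union bound give $\max|x_{li}|/\sqrt n\to0$ in probability. By Lemma~\ref{lem:trunc}, $\PP(\|X-X'\|>\eta\sqrt n)\to0$, and the first claim follows.

For independent outliers, $\PP=\PP_0$, so $\PP(\mathcal B)$ is summable, as is the probability in Lemma~\ref{lem:trunc}. In each of the two cases listed in the theorem, the Borel--Cantelli lemma gives $\max|x_{li}|/\sqrt n\to0$ almost surely. This proves the second claim.
\end{proof}

\section{Random Matrix Results}\label{app:rmt}

Except in Lemma~\ref{lem:trunc}, the entries of $X$ are here independent, centered, of unit variance, $K$-sub-Gaussian, and satisfy $\EE|x_{li}|^3\le\nu$. We fix a deterministic $A\succeq0$ and $s>0$ such that, with $Q=(A+s)^{-1}$ and $\tau=\tr Q$,
\begin{equation}\label{eq:set}
s(1+\tau)=m,\qquad s\ge\kappa m .
\end{equation}
All constants, including those implied by $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $\kappa$ and $\nu$ unless stated otherwise. The constant $K$ enters only through the failure probabilities
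\[
\pi(x)=C_0\exp(-c_0x/K^4).
\]
As a bound $\pi(x)$ is trivial for bounded $x$, we may always assume $x$ large.

We use three standard inequalities, all with absolute constants.
\begin{itemize}
\item (Hanson--Wright \cite{RV}.) If $x$ has independent centered $K$-sub-Gaussian entries and $B$ is Hermitian, then\footnote{For complex entries write $x=x'+\imath x''$ and $B=B_1+\imath B_2$. Then $x^\dagger Bx=x'^{\sf T}B_1x'+x''^{\sf T}B_1x''-2x'^{\sf T}B_2x''$. As $B_2$ has zero diagonal, the decoupling theorem of \cite{PM} allows $x''$ to be replaced by an independent copy in the last term. The real inequality then applies to all three terms.}
\[
\PP\big(|x^\dagger Bx-\EE x^\dagger Bx|>t\big)\le C_0\exp\Big(-c_0\min\Big\{\frac{t^2}{K^4\|B\|_F^2},\frac t{K^2\|B\|}\Big\}\Big).
\]
\item (Talagrand; see \cite[Thm.~2.1.13]{Tao}.) A convex $1$-Lipschitz function $f$ of independent complex variables bounded by $R$ satisfies $\PP(|f-\EE f|>t)\le C_0e^{-c_0t^2/R^2}$.
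\item (\cite[Cor.~3.12 and Rem.~3.13]{BvH}, applied to the dilations of the real and imaginary parts.) If $Z$ has at most $n$ rows and columns, and independent centered entries of variance at most $\varsigma^2$ and modulus at most $R$, then $\PP(\|Z\|>C_0\varsigma\sqrt n+t)\le C_0ne^{-c_0t^2/R^2}$.
\end{itemize}

Following \cite{CM}, we add the samples one at a time while decreasing a regularization. Let
\[
\beta=\frac sm=\frac1{1+\tau},\qquad W_t=\sum_{i\le t}x_ix_i^\dagger,\qquad B_t=A+W_t+\beta(m-t)\quad(0\le t\le m).
\]
Thus $B_0=Q^{-1}$ and $B_m=A+XX^\dagger$.

\begin{lemma}\label{lem:flow}
Let $0<\ell,\delta\le1$, and let $F$ be a deterministic matrix with $N$ rows. With constants depending only on $\kappa$ and $\ell$,
\[
\PP\Big(B_t\succeq\ell m\text{ for all }t,\ \ |\tr F^\dagger(B_m^{-1}-Q)F|>\delta m\|QF\|_F^2\Big)\le m\,\pi(\delta^2m).
\]
\end{lemma}

\begin{proof}
We may take $\delta$ small and $\delta^2m$ large, and it suffices to obtain an error $O(\delta)m\|QF\|_F^2$. We work on the event that all $B_t\succeq\ell m$. The matrix $R_t=(B_{t-1}-\beta)^{-1}$ depends only on $x_1,\dots,x_{t-1}$. It satisfies $\|R_t\|\lesssim1/m$ and
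\begin{equation}\label{eq:step}
B_t^{-1}-B_{t-1}^{-1}=\beta R_t^2(I+\beta R_t)^{-1}-\frac{R_tx_tx_t^\dagger R_t}{1+x_t^\dagger R_tx_t}.
\end{equation}

Let $\Gamma_t=|\tr B_t^{-1}-\tau|$, so $\Gamma_0=0$. Condition on the past, and suppose that $B_{t-1}\succeq\ell m$ and $\Gamma_{t-1}\le1$. Then $\tr R_t\lesssim1$ and $\tr R_t^2\lesssim1/m$. By Hanson--Wright, except with probability $\pi(\delta^2m)$,
\[
|x_t^\dagger R_tx_t-\tr R_t|\le\delta,\qquad|x_t^\dagger R_t^2x_t-\tr R_t^2|\le\delta/m .
\]
We discard these $m$ exceptional events. Then $(1+x_t^\dagger R_tx_t)^{-1}=\beta+O(\Gamma_{t-1}+\delta)$, and the trace of \eqref{eq:step} gives
\[
\Gamma_t\le\Gamma_{t-1}+O\big((\Gamma_{t-1}+\delta)/m\big).
\]
By induction, $\Gamma_t=O(\delta)\le1$ for all $t$. Hence $(1+x_t^\dagger R_tx_t)^{-1}=\beta+O(\delta)$.

Let $Z=QF$, normalized so that $\|Z\|_F=1$, and let $Z_t=R_tF$. Except with probability $\pi(m)$, we have $\|X^\dagger Z\|_F^2\le2m$. Since $A+s=R_t^{-1}-W_{t-1}+\beta t$,
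\[
Z_t=Z+\beta tR_tZ-R_tW_{t-1}Z .
\]
Moreover $R_tW_{t-1}R_t\preceq R_t$, so $\|R_tW_{t-1}Z\|_F\le\|R_t\|^{1/2}\|X^\dagger Z\|_F$. Therefore $\|Z_t\|_F\le C_1$ for a constant $C_1$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:tel}
\tr F^\dagger(B_m^{-1}-Q)F=\beta\sum_t\big(\|Z_t\|_F^2-\|Z_t^\dagger x_t\|^2\big)+O(\delta)\sum_t\big(\|Z_t\|_F^2+\|Z_t^\dagger x_t\|^2\big).
\end{equation}
Multiply the $t$th term of the first sum by the predictable indicator of $\{B_{t-1}\succeq\ell m,\ \|Z_t\|_F\le C_1\}$. This changes nothing on our event. It produces martingale differences that are conditionally sub-exponential with constant $O(K^2)$, by Hanson--Wright. Bernstein's inequality bounds their sum by $\delta m$ in modulus, except with probability $\pi(\delta^2m)$. The second sum in \eqref{eq:tel} is then $O(m)$, which completes the proof.
\end{proof}

The next lemma removes the constraint on the $B_t$. It does not require $m>N$. Its second half is the small-ball method of \cite{KM}.

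\begin{lemma}\label{lem:edge}
There is $\ell=\ell(\kappa,\nu)>0$ such that, except with probability $m\,\pi(m)$, we have $A+W_{m-2}\succeq\ell m$ and $B_t\succeq\ell m$ for all $t$.
\end{lemma}

\begin{proof}
Let $m_0=\lfloor\kappa m/4\rfloor\ge2$ and $m_1=m-2m_0$. Let $\eta\in(0,1)$, to be fixed below, and let $A_1=A+\eta m$. Let $s_1>0$ solve $s_1(1+\tau_1)=m_1$, where $\tau_1=\tr(A_1+s_1)^{-1}$. If $s_1\le s$, then $s_1\tau_1\le s\tau=m-s$, so $s_1\ge s-2m_0$. In all cases $s_1\ge\kappa m/2$.

Apply Lemma~\ref{lem:flow} to $(A_1,s_1,m_1)$ with $F=I$, $\delta=1$ and $\ell=\eta$, for which its constraint always holds. With $P=A+W_{m_1}$ we get, except with probability $m\,\pi(m)$,
\[
\tr(P+\eta m)^{-1}\le\tau_1(1+m_1/s_1)\le(1+\tau_1)^2\le4/\kappa^2 .
\]
This bound does not depend on $\eta$. Condition on such a $P$, and let $\mathcal S$ be the set of unit vectors $z$ with $z^\dagger Pz\le\eta m$. Sums below run over $m_1<i\le m_1+m_0$.

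Let $f(\zeta)=\min\{|\Re\zeta|,1\}+\min\{|\Im\zeta|,1\}$. For unit $z$ we have $\EE|x_i^\dagger z|^2=1$ and, by Rosenthal's inequality, $\EE|x_i^\dagger z|^3\lesssim1$. Hence $\EE f(x_i^\dagger z)\ge c_1$ for some $c_1=c_1(\nu)>0$. On $\mathcal S$ we have $z^\dagger(P+\eta m)z\le2\eta m$. Symmetrization with random signs $\epsilon_i$ and the contraction principle \cite[Thm.~4.12]{LT} give
\[
\EE\sup_{z\in\mathcal S}\sum_i\big(\EE f(x_i^\dagger z)-f(x_i^\dagger z)\big)\lesssim\EE\sup_{z\in\mathcal S}\Big|\sum_i\epsilon_ix_i^\dagger z\Big|\le\big(2\eta m\,m_0\tr(P+\eta m)^{-1}\big)^{1/2}\lesssim\sqrt\eta\,m_0 .
\]
Fix $\eta$ so that the left side is at most $c_1m_0/4$. By the bounded differences inequality, except with probability $e^{-c_0m}$, we have $\sum_if(x_i^\dagger z)\ge c_1m_0/2$ on all of $\mathcal S$. Then $\sum_i|x_i^\dagger z|^2\ge c_1^2m_0/8$ on $\mathcal S$, while $z^\dagger Pz>\eta m$ for the other unit vectors. So $A+W_{m-m_0}\succeq\ell m$ for a suitable $\ell$. This settles all claims except that for $B_t$ with $t<m-m_0$, where $\beta(m-t)\ge\kappa m_0$ suffices.
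\end{proof}

The overlap condition rests on the following bound, proved by a symmetrization as in \cite{RV2}.

\begin{lemma}\label{lem:sb}
Let $x$ be a column of $X$, $U$ a deterministic matrix with rows $U_l$, and $\omega$ a vector with entries $\omega_l\ge0$. Put $f(x)=\sum_l\omega_l|U_lx|$ and $\mu=\sum_l\omega_l\|U_l\|>0$. With constants depending only on $\nu$,
\[
\PP(f(x)\le c_0\mu)\le C_0\exp\big(-c_0\mu^2/(\|\omega\|^2\|U\|^2)\big).
\]
\end{lemma}

\begin{proof}
Build $x'$ from $x$ by keeping the entries of modulus above $R$, and resampling each other entry from its law conditioned on modulus at most $R$. Given the kept entries and their positions, $x$ and $x'$ are i.i.d. As $f$ is a seminorm, Jensen's inequality gives
\[
\PP(f(x)\le t)^2\le\PP(f(x)\le t,\ f(x')\le t)\le\PP(f(x-x')\le2t).
\]
The entries of $x-x'$ are independent, symmetric and bounded by $2R$. For $R$ large in terms of $\nu$, their variances are at least one. Comparing second and fourth moments gives $\EE|U_l(x-x')|\gtrsim\|U_l\|$, so $\EE f(x-x')\gtrsim\mu$. Since $f$ is convex and $\|\omega\|\|U\|$-Lipschitz, Talagrand's inequality concludes.
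\end{proof}

\begin{lemma}\label{lem:reg}
Let $A$, $s$, $b_j$, $p_j$ be as in \eqref{eq:norm}, with $p\le1-\kappa$. There are $\Lambda,\rho,\delta_0>0$, depending only on $\kappa$ and $\nu$, with the following property. Let $mp\le d\le m$, $0<\delta\le\delta_0$ and $\theta=\Lambda\delta$. Except with probability $n^3\pi(\delta^2d)$, for all matrices $E$ with $\|E\|\le\delta\sqrt d$, the matrix $X+E$ in place of $X$ gives $Y$ of rank $N$ and satisfies \eqref{R1} and \eqref{R2}. If $d=mp$, it also satisfies \eqref{R3}.
\end{lemma}

\begin{proof}
We may assume that $\delta^2d$ is large. Note that \eqref{eq:set} holds and $\tau\asymp p\le d/m$. We discard $O(n^2)$ events, each of probability at most $n\,\pi(\delta^2d)$.

\emph{Step 1: \eqref{R1} for $E=0$.} For $J\subset\{1,\dots,m\}$ with $|J|\le2$, let $X_J$ collect the columns in $J$, and let $G_J=(A+\sum_{i\le m,\,i\notin J}x_ix_i^\dagger)^{-1}$ and $G=G_\emptyset$. Lemma~\ref{lem:edge}, applied with each pair placed last, gives $\|G_J\|\lesssim1/m$ for all $J$. Lemma~\ref{lem:flow} with $F=I$ gives $|\tr G-\tau|\le\delta m\tr Q^2\le\delta\tau/\kappa$. Since $G_J-G$ has rank at most two,
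\[
\tr G_J=\tau+O(\delta d/m),\qquad\|G_J\|_F^2\lesssim d/m^2 .
\]
Hanson--Wright, applied conditionally on $G_J$ to the concatenated columns of $X_J$, yields
\begin{equation}\label{eq:qf}
\|X_J^\dagger G_JX_J-\tau I\|\lesssim\delta d/m .
\end{equation}
Hence $H_{ii}=1-(1+x_i^\dagger G_{\{i\}}x_i)^{-1}=p+O(\delta d/m)$.

\emph{Step 2: \eqref{R3} for $E=0$.} Let $d=mp$ and $J=\{i,i'\}$. Let $U=Y_{J^c}^\dagger G_J$, where $Y_{J^c}$ is $Y$ without the columns in $J$. Then $U^\dagger U=G_J$, so $\|U\|^2\lesssim1/m$ and $\|U\|_F^2\asymp p$. Apply Lemma~\ref{lem:sb} to $x_i$ with $\omega_l=\|U_l\|$. Except with probability $\pi(d)$, this gives $\sum_l\|U_l\||U_lx_i|\gtrsim p$. By \eqref{eq:qf}, $\|Ux_i\|^2\lesssim p$. Now condition on $x_i$ as well, and apply the lemma to $x_{i'}$ with $\omega_l=|U_lx_i|$. We obtain
\[
\sum_l|U_lx_i|\,|U_lx_{i'}|\gtrsim p .
\]
The block of $H$ with rows outside $J$ and columns in $J$ equals
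\[
UX_J(I+X_J^\dagger G_JX_J)^{-1}=\beta UX_J+O(\delta\sqrt p)
\]
in spectral norm, by \eqref{eq:qf}. For $\delta_0$ small it follows that $\sum_l|H_{li}||H_{li'}|\gtrsim p$. As $\|He_i\|^2=H_{ii}\asymp p$, this is \eqref{R3}.

\emph{Step 3: perturbation.} Mark with a tilde the quantities built from $\tilde X=X+E$. The matrix $G^{1/2}Y$ has orthonormal rows, and $\|G^{1/2}E\|\lesssim\delta\sqrt{d/m}$. Therefore $\tilde Y$ has rank $N$, $\|\tilde G\|\lesssim1/m$, and $\|\tilde H-H\|\lesssim\delta\sqrt{d/m}$. Since $\|He_i\|\lesssim\sqrt{d/m}$, we get $|\tilde H_{ii}-H_{ii}|\lesssim\delta d/m$. If $d=mp$, we also get $\|\tilde h_i-h_i\|\lesssim\delta$. So \eqref{R1} and \eqref{R3} persist, with other constants.

Next fix a deterministic vector $b$ and put $z=Qb$. Except with probability $\pi(m)$, $\|X^\dagger z\|^2\le2m\|z\|^2$. We have
\[
Gb=z+sGz-GXX^\dagger z,\qquad\|GX\|\le\|G\|^{1/2},\qquad0\preceq X^\dagger GX\preceq I .
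\]
Hence $\|Gb\|\lesssim\|z\|$ and $\|X^\dagger Gb\|\lesssim\sqrt m\|z\|$, and the same holds with tildes. The identity $G-\tilde G=\tilde G(EX^\dagger+\tilde XE^\dagger)G$ then gives $|b^\dagger(\tilde G-G)b|\lesssim\delta m\|z\|^2$. Together with Lemmas~\ref{lem:flow} and~\ref{lem:edge}, this shows that, for all admissible $E$,
\begin{equation}\label{eq:iso}
|b^\dagger(A+\tilde W)^{-1}b-b^\dagger Qb|\lesssim\delta m\|Qb\|^2 .
\end{equation}
The proof of \eqref{eq:iso} uses only \eqref{eq:set}.

\emph{Step 4: \eqref{R2}.} Let $\lambda=\Lambda_1\delta$, with $\Lambda_1$ chosen below and $\delta_0$ so small that $\lambda\le\kappa/4$. Put $L(r)=r\tr(A+r)^{-1}$ and
\[
r_\pm=e^{\pm\lambda}s,\qquad s_\pm=m-L(r_\pm),\qquad\omega_\pm=r_\pm/s_\pm .
\]
Since $L(r_\pm)\in e^{\pm\lambda}L(s)$ and $L(s)=m-s$, we have $s_\pm\ge\kappa m/2$ and $|\log\omega_\pm|\lesssim\lambda$. The pairs $(A/\omega_\pm,s_\pm)$ satisfy \eqref{eq:set} with $\kappa/2$. Applying \eqref{eq:iso} to them, with $b=b_j$, gives
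\[
|b_j^\dagger(A+\omega_\pm\tilde W)^{-1}b_j-b_j^\dagger(A+r_\pm)^{-1}b_j|\lesssim\delta m\|Qb_j\|^2,
\]
with a constant independent of $\Lambda_1$. On the other hand, the resolvent identity gives
\[
\pm\big(p_j-b_j^\dagger(A+r_\pm)^{-1}b_j\big)\ge(1-e^{-\lambda})\,s\,\|Qb_j\|^2 .
\]
For $\Lambda_1$ large enough, this gap exceeds the preceding error. Hence
\[
b_j^\dagger(A+\omega_+\tilde W)^{-1}b_j\le p_j\le b_j^\dagger(A+\omega_-\tilde W)^{-1}b_j,
\]
and \eqref{R2} follows once $\Lambda\delta\ge|\log\omega_\pm|$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Under Assumptions~\ref{as:gr}--\ref{as:tail} there is $\nu$ with the following property. For each $\eta>0$ there are a constant $K$ and a matrix $X'$, depending only on $X$, which satisfies the hypotheses of this appendix with $\nu,K$, and
\[
\PP\big(\|X-X'\|>\eta\sqrt n,\ \max|x_{li}|\le\eta\sqrt n/16\big)=O(n^{-2}).
\]
\end{lemma}

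\begin{proof}
Here constants depend on $\xi$. For an entry $x$ and a large constant $R$, let $x'$ be $x\ind_{|x|\le R}$, centered and scaled to unit variance. The variance before scaling is $1-O(R^{-2})$. So $|x'|\le4R$, and $\EE|x'|^3$ is bounded independently of $R$. Write
\[
x-x'=z+x\ind_{|x|>n^{1/3}}-\EE\big[x\ind_{|x|>n^{1/3}}\big].
\]
For large $n$, the variable $z$ is centered, bounded by $3n^{1/3}$, and of variance $O(R^{-2})$. By the bound from \cite{BvH}, the matrix of the $z$'s has norm at most $O(\sqrt n/R)+n^{2/5}$, except with probability $O(n^{-2})$. The expectations are $O(1/n)$, so their matrix has norm $O(1)$. A given row or column contains nine entries larger than $n^{1/3}$ with probability $O(n^{-3})$. If none does, the matrix of these entries has norm at most $8\max|x_{li}|$, by Schur's test. Choosing $R$ large in terms of $\eta$ concludes.
\end{proof}

\section{Proof of Theorems~\ref{th:rate} and~\ref{th:conv}}

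\subsection{Upper bound in Theorem~\ref{th:rate}}

Let $Z=\min\{\En,1\}^2$, and let $\EE_0$ denote expectation under the product law $\PP_0$. Conditionally on the outliers, Theorem~\ref{th:fin}-2 gives $\PP_0(Z>x)\le C_0n^3e^{-2c_1nx}$ for some $c_1>0$. Integrating, $\EE_0e^{c_1nZ}\le1+C_0n^3$. The Donsker--Varadhan inequality then yields
\[
c_1n\,\EE Z\le\In+\log(1+C_0n^3).\eqno\square
\]

\subsection{Lower bound in Theorem~\ref{th:rate}}

Constants now depend on $c$ and $u$. Let $\chi_l=u(q_l(\Shat))/w_l-1$, and note that $q_l(\Shat)=\bar q_lH_{ll}/p_l$. By \eqref{eq:u}, $T(\Shat)\in e^{\pm\Dn}\Chat$, so $T(\Shat)\in e^{\pm2\Dn}\Shat$. With $V=(YY^\dagger)^{-1/2}Y$, we have $\Shat^{-1/2}T(\Shat)\Shat^{-1/2}-I=V\diag(\chi_l)V^\dagger$. Testing this matrix on $Ve_i$ and using Jensen's inequality gives, for each $i$,
\begin{equation}\label{eq:low}
e^{2\Dn}-1\ge H_{ii}|\chi_i|-\Big(\frac1{H_{ii}}\sum_{l\ne i}H_{li}^2\chi_l^4\Big)^{1/4}.
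\end{equation}
In both constructions below, $\bar q_l\to\phi^{-1}(1)$ and the leverages stay away from zero, with probability tending to one. Since $u'<0$, this gives $|\chi_l|\asymp|H_{ll}-p_l|$. We will also have
\begin{equation}\label{eq:aux}
\max_{l\ne i}H_{li}^2=O_\PP\Big(\frac{\log n}n\Big),\qquad\sum_{l\le m}(H_{ll}-p)^4=O_\PP\Big(\frac1n\Big).
\end{equation}
The last term of \eqref{eq:low} is then $O_\PP((\log n)^{1/4}/\sqrt n)$. So it suffices to find $i$ with $|H_{ii}-p_i|\gtrsim\sqrt{(\iota_n+\log n)/n}$. We treat separately the values of $n$ in the following two cases.

\emph{Case $\iota_n\le\log n$.} Take no outlier, so that $p=c_n$. Then $H$ is a uniformly random projection of rank $N$, its diagonal entries are ${\rm Beta}(N/2,(n-N)/2)$, and \eqref{eq:aux} is standard, uniformly in $i$. Let $J=\{1,\dots,\lfloor n^{1/5}\rfloor\}$ and $G_J=(\sum_{l\notin J}x_lx_l^\dagger)^{-1}$. With probability tending to one, all eigenvalues of $G_J$ are of order $1/n$. The block of $I-H$ indexed by $J$ is $(I+X_J^\dagger G_JX_J)^{-1}$. The off-diagonal part of $X_J^\dagger G_JX_J$ has norm $O_\PP(n^{-3/10}\sqrt{\log n})$, and it affects the diagonal of the inverse only at second order. Hence, uniformly in $i\in J$,
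\[
1-H_{ii}=(1+x_i^\dagger G_Jx_i)^{-1}+o_\PP(n^{-1/2}).
\]
Given $G_J$, these quadratic forms are i.i.d., with standard deviation of order $n^{-1/2}$. By the Berry--Esseen theorem, each exceeds its mean by $\sqrt{(\log n)/5}$ standard deviations with probability at least $n^{-1/10-o(1)}$. The same holds below the mean. Both deviations therefore occur in $J$ with probability tending to one, and $\max_i|H_{ii}-p|\gtrsim\sqrt{\log n/n}$.

\emph{Case $\iota_n>\log n$.} Take $m=n-1$ and $\vartheta=\frac12\sqrt{\iota_n/n}$. Let $R$ be the symmetric matrix acting as $+1$ on the eigenvectors of the $\lfloor N/2\rfloor$ smallest eigenvalues of $W$, as $-1$ on those of the $\lfloor N/2\rfloor$ largest, and as $0$ on any remaining one. Given $X$, draw the outlier $a$ from $\mathcal N(0,I+\vartheta R)$. Comparing with $\mathcal N(0,I)$ gives
\[
\In\le-\tfrac N4\log(1-\vartheta^2)\le\iota_n .
\]
By \eqref{eq:norm}, $p=c_n+O(1/n)$. By \eqref{eq:sys}, $\gamma\sigma(\gamma)=1+O(1/n)$ and $\alpha_n\sigma(\gamma)=\|a\|^2/N=1+O_\PP(n^{-1/2})$, since $\tr R=0$. Hence $\bar q_n/\bar q$, $w_n/w_1$ and $p_n/p$ are all $1+O_\PP(n^{-1/2})$. On the other hand,
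\[
\frac{H_{nn}}{1-H_{nn}}=\frac{w_n}{w_1}a^\dagger W^{-1}a=\frac{c_n}{1-c_n}+\vartheta\tr RW^{-1}+O_\PP(n^{-1/2}).
\]
Here we used that each diagonal entry of $W^{-1}$ is the inverse of a $\chi^2_{m-N+1}$ variable. By the Mar\v{c}enko--Pastur law and the convergence of the smallest eigenvalue, $\tr RW^{-1}$ tends to a positive constant. As $\vartheta\sqrt n\to\infty$, we obtain $H_{nn}-p_n\gtrsim\vartheta$.

It remains to check \eqref{eq:aux} for $i=n$. Given $X$, the variables $x_l^\dagger W^{-1}a$ are centered Gaussian with variance $O_\PP(1/n)$, uniformly in $l$. By the Sherman--Morrison formula, $H_{ln}^2$ and $|H_{ll}-x_l^\dagger W^{-1}x_l|$ are thus uniformly $O_\PP(\log n/n)$. Since $x_l^\dagger W^{-1}x_l$ is ${\rm Beta}(N/2,(m-N)/2)$, \eqref{eq:aux} follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:conv}}

\emph{Part 1.} Take $N=\lceil cn\rceil+4$ and $m=\lfloor(1-\eps)n\rfloor$. Then $c_n\phi_\infty>1$, $m\le N-4$, and $N<n$ for large $n$. For a small $\eta>0$, use the outliers
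\[
a=\sqrt Ne_1,\qquad a'=\sqrt Ne_1+\eta e_2,\qquad a''=\eta e_3,\qquad\sqrt Ne_l\quad(m+3\le l\le N),
\]
and let the remaining outliers be zero. There are $N+1$ nonzero samples.

The vectors $x_1,\dots,x_m,e_1,e_{m+3},\dots,e_N$ almost surely span a hyperplane. Its normal line is uniformly distributed in the coordinates $2,\dots,m+2$, and is independent of the first row of $X$. So the hyperplane contains $e_2-\zeta e_3$, where $\zeta$ is a standard Cauchy variable independent of that row. The nonzero samples have rank $N$ and satisfy one linear relation $\sum_iz_iy_i=0$. Since $a'-a-\zeta a''=\eta(e_2-\zeta e_3)$, its coefficients tend, as $\eta\to0$, to $(-1,1,-\zeta)$ on $(a,a',a'')$ and to zero elsewhere.

We can now solve \eqref{eq:T} explicitly. The function $\omega(r)=u(\phi^{-1}((1-r)/c_n))$ is continuous, positive and strictly increasing on $[0,1]$, with $\omega(1)=u(0)$. There are therefore unique $r_i\ge0$ with $\sum_ir_i=1$ such that $r_i\omega(r_i)$ is proportional to $z_i^2$, and they depend continuously on $z$. With weights $\omega(r_i)$, the leverage of $y_i$ is
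\[
1-\frac{z_i^2/\omega(r_i)}{\sum_lz_l^2/\omega(r_l)}=1-r_i .
\]
Hence $Z=\frac1n\sum_i\omega(r_i)y_iy_i^\dagger$ has $q_i(Z)=\phi^{-1}((1-r_i)/c_n)$, that is, $Z=\Chat$.

As $\eta\to0$, the $r_i$ of $a$ and $a'$ tend to the solution $r=r(\zeta)\in(0,\frac12]$ of
\[
(1-2r)\,\omega(1-2r)=\zeta^2r\,\omega(r),
\]
and those of the legitimate samples tend to zero. Choosing $\eta=\eta_n\le1$ small enough, we get
\[
e_1^\dagger\Chat e_1=\frac{\omega(0)}n\sum_{i\le m}x_{1i}^2+2c_n\,\omega(r(\zeta))+o_\PP(1).
\]
If $|\zeta|\le1$, then $r\ge1/3$. If $\zeta^2\ge4u(0)/\omega(1/4)$, then $r\le1/4$. As $n\to\infty$, $\omega(1/4)$ and $\omega(1/3)$ have distinct positive limits, so both events have probability bounded away from zero.

The $(1,1)$ entry of $\frac1n\sum_i\lambda_{i,n}y_iy_i^\dagger$ depends only on the first row of $X$. Its difference with $e_1^\dagger\Chat e_1$ is thus $2c_n\omega(r(\zeta))$, plus a variable independent of $\zeta$, plus $o_\PP(1)$. Given that variable, on at least one of the two events the sum of the first two terms has modulus at least $c_n(\omega(1/3)-\omega(1/4))$. This proves part 1.

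\emph{Part 2.} Here $p=c_n$ and $\bar q=\phi^{-1}(1)$. Let $x_{li}$ be the entry of largest modulus, with ties broken by a fixed order. Given its position and value, the other entries have second moment at most one. So $\sum_{i'\ne i}|x_{li'}|^2\le4n$ with conditional probability at least $3/4$.

Suppose that this holds, that $|x_{li}|\ge R\sqrt n$, and that $\Dn\le\delta$. Then $H_{ii}\ge|x_{li}|^2/W_{ll}\ge R^2/(R^2+4)$. For $R$ large, $\delta$ small and $n$ large, we get $q_i(\Chat)\ge e^{-\delta}\bar qH_{ii}/c_n\ge\bar q/\sqrt c$, and therefore
\[
\frac{e_l^\dagger\Chat e_l}{e_l^\dagger\Shat e_l}\le\frac{u(\bar q/\sqrt c)+4u(0)/R^2}{u(\bar q)}<e^{-\delta}.
\]
This contradicts $\Dn\le\delta$. Hence $\PP(\Dn>\delta)\ge\frac34\PP(\max|x_{li}|\ge R\sqrt n)$. If the left side tends to zero, then $Nn\,\PP(|x_{11}|\ge R\sqrt n)\to0$, which gives the tail condition.\hfill$\square$

\end{document}
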